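\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{ex}[teo]{Example}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\End{\operatorname{End}}
\def\Tr{\operatorname{Tr}}
\def\St{\operatorname{St}}
\newcommand{\wh}[1]{\widehat{#1}}

\begin{document}

\title[The twisted Burnside-Frobenius theorem]
{An elementary proof of the twisted Burnside-Frobenius theorem\\
for almost polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Reidemeister number, twisted conjugacy classes,
Burnside-Frobenius theorem, polycyclic group, residually finite group}
\subjclass[2020]{20E45; 20F19; 20E26; 22D10}

\begin{abstract}
Fel'shtyn and Troitsky showed that for an automorphism $\phi$ of an almost
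polycyclic group the twisted conjugacy classes are as numerous as the
$\phi$-fixed finite-dimensional irreducible unitary representations, whenever
either set is finite. We give a short proof, made of one orbit count and one
induction on the Hirsch length. It treats both finiteness hypotheses at once,
uses neither conjugacy separability nor an extension theorem, and applies
without change to endomorphisms.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\begin{dfn}
An endomorphism $\phi$ of a group $G$ defines an action
$$
g:\ x\mapsto g\,x\,\phi(g)^{-1}
$$
of $G$ on itself. The orbit $\{x\}_\phi$ is the \emph{$\phi$-conjugacy class},
or \emph{Reidemeister class}, of $x$. The \emph{Reidemeister number} $R(\phi)$
counts these orbits. The number $S_f(\phi)$ counts the equivalence classes of
finite-dimensional irreducible unitary representations $\rho$ of $G$ such that
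$\rho\circ\phi$ is equivalent to $\rho$. Both numbers are taken in
$\N\cup\{\infty\}$.
\end{dfn}

For an automorphism, $S_f(\phi)$ is thus the number of fixed points of
$\wh\phi:[\rho]\mapsto[\rho\circ\phi]$ on the finite-dimensional part $\wh G_f$
of the unitary dual.

When $G$ is finite, $R(\phi)=S_f(\phi)$. This is the Burnside-Frobenius theorem
if $\phi$ is the identity; for general $\phi$ see Fel'shtyn and Hill \cite{FH}.
The main theorem of Fel'shtyn and Troitsky \cite[Theorem 7.8]{FT} extends the
equality to automorphisms of \emph{almost polycyclic} groups, that is, groups
with a polycyclic subgroup of finite index.

Two arguments are given in \cite{FT}. The first builds $G$ by successive
extensions. It needs $R(\phi)<\infty$ from the start, as do its later versions
for endomorphisms \cite{FTend} and for groups of finite rank \cite{Trank}. The
second also covers the hypothesis $S_f(\phi)<\infty$. It applies to
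$G\rtimes_\phi\Z$ the conjugacy separability theorem of Remeslennikov and
Formanek \cite{Rem,For}, whose proof depends on the arithmetic of units in
number fields (see \cite[Ch.~4]{Seg}). One can use instead Stebe's still stronger
separability theorem for nests, which applies to endomorphisms as well; see
Tertooy \cite{Ter}.

Let $R_f(\phi)$ be the supremum of the Reidemeister numbers of the maps which
$\phi$ induces on finite quotients of $G$. We prove the following.

\begin{enumerate}
\item \textbf{Finite quotients determine the Reidemeister number:}
$R(\phi)=R_f(\phi)$ for every endomorphism of an almost polycyclic group
(Theorem \ref{teo:finq}).

\item \textbf{Twisted Burnside-Frobenius theorem:}
$R(\phi)=S_f(\phi)$ for every endomorphism of an almost polycyclic group, in
particular of a finitely generated group of polynomial growth. If either number
is finite, then so is the other (Theorem \ref{teo:main}).

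\item \textbf{Other forms of the theorem:}
the same equality holds for $\phi$-conjugacy separable groups, and for the RP
groups of \cite{FT} when $R(\phi)<\infty$ (Theorem \ref{teo:general}). The
property RP passes from a finitely generated characteristic subgroup to the whole
group when the quotient is almost polycyclic (Theorem \ref{teo:ext}).
\end{enumerate}

The proof of (1) runs as follows. If $R_f(\phi)<\infty$, an orbit count shows
that the twisted action has finite stabilizers. Given a normal $\phi$-invariant
subgroup $A\cong\Z^d$, each class is then a union of cosets of some finite index
subgroup of $A$. Factoring out such a subgroup lowers the Hirsch length and keeps
any given finite set of classes distinct. Statement (2) follows, because
$R_f(\phi)\le S_f(\phi)\le R(\phi)$ in every group. The whole proof of (2) is in
Sections \ref{sec:prelim}--\ref{sec:tbft}.

\medskip
Some remarks on the sources of the argument are in order.

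\begin{enumerate}
\item The representation theory in Lemma \ref{lem:rep} is that of \cite{FH} and
\cite[Section 5]{FT}. It is reproved here for completeness.

\item That $R(\phi)<\infty$ forces finite stabilizers in a finitely generated
residually finite group goes back to Jabara \cite{Jab}; see
\cite[Theorem 3.1]{FTres}, \cite{Trank}, and, for endomorphisms, \cite{Sen}.
Jabara's method is a doubly exponential bound for the number of fixed points in a
finite quotient. Lemma \ref{lem:stab} needs no such estimate. It is a twisted form
of the familiar fact that an element of a profinite group with open conjugacy
class has finite centralizer.

\item Factoring out a subgroup whose cosets lie in Reidemeister classes is a
device of \cite{FT,FTend,Trank}, and passing to $G/A^m$ is the standard induction
for polycyclic groups. The simplification comes from taking $R=R_f$ as the
inductive statement and controlling stabilizers in $G$ itself. The induction then
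involves only quotients of $G$. No Reidemeister number of a subgroup has to be
estimated, and no two classes have to be separated when $R_f(\phi)=\infty$.

\item Only the proof is offered as new. The statements (1) and (2) for
endomorphisms can also be deduced from the separability results in \cite{Ter}.
\end{enumerate}

\section{Preliminary Considerations}\label{sec:prelim}

Call a subgroup $N$ of $G$ \emph{admissible} if it is normal and
$\phi(N)\subset N$, and write $\phi_N$ for the induced endomorphism of $G/N$. The
projection maps each class of $\phi$ onto a class of $\phi_N$, so
$R(\phi_N)\le R(\phi)$. By definition,
$$
R_f(\phi)=\sup\{R(\phi_N)\ :\ N \text{ admissible},\ [G:N]<\infty\}.
$$
Hence $R_f(\phi_B)\le R_f(\phi)\le R(\phi)$ for every admissible $B$.

A subgroup is \emph{fully invariant} if every endomorphism maps it into itself.
Such a subgroup is admissible for every $\phi$.

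\begin{lem}\label{lem:inv}
In a finitely generated group, every subgroup of finite index $n$ contains a
fully invariant subgroup of finite index.
\end{lem}

\begin{proof}
The group has finitely many actions on $n$ points, hence finitely many subgroups
of index at most $n$. This family is closed under taking preimages by
endomorphisms, so its intersection is fully invariant.
\end{proof}

We use three textbook facts about an almost polycyclic group $G$; see
\cite[Ch.~1]{Seg} or \cite[Section 5.4]{Rob}.
\begin{itemize}
\item[(P1)] Subgroups and quotients of $G$ are almost polycyclic and finitely
generated. The Hirsch length satisfies $h(G/B)<h(G)$ for every infinite normal
subgroup $B$.
\item[(P2)] $G$ is residually finite.
\item[(P3)] $G$ has a torsion-free polycyclic subgroup of finite index.
\end{itemize}

\begin{lem}\label{lem:abel}
An infinite almost polycyclic group has a fully invariant subgroup
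$A\cong\Z^d$ with $d\ge1$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:inv} the subgroup in (P3) can be chosen fully invariant. Take
the last nontrivial term of its derived series.
\end{proof}

\section{Reidemeister Classes and Finite Quotients}\label{sec:finq}

Let $\St(x)=\{g\in G: gx\phi(g)^{-1}=x\}$ be the stabilizer of $x$.

\begin{lem}\label{lem:stab}
Let $G$ be finitely generated and residually finite, and let $R_f(\phi)<\infty$.
Then $\St(x)$ is finite for every $x\in G$.
\end{lem}

\begin{proof}
Fix an admissible $N$ of finite index with $R(\phi_N)=R_f(\phi)$, and let $X$ be
a finite subset of $\St(x)$. By residual finiteness and Lemma \ref{lem:inv} there
is an admissible $M\subset N$ of finite index such that $X$ injects into $G/M$.

The projection $G/M\to G/N$ is surjective on Reidemeister classes. Since
$R(\phi_N)$ is maximal, it is bijective on them. So the class of $xM$ is the full
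preimage of the class of $xN$, and has at least $[N:M]$ elements. The stabilizer
of $xM$ in $G/M$ therefore has at most $[G:M]/[N:M]=[G:N]$ elements. It contains
the image of $X$, whence $|X|\le[G:N]$. This bound does not depend on $X$.
\end{proof}

\begin{teo}\label{teo:finq}
If $\phi$ is an endomorphism of an almost polycyclic group $G$, then
$R(\phi)=R_f(\phi)$.
\end{teo}

\begin{proof}
We use induction on $h(G)$. There is nothing to prove if $G$ is finite or if
$R_f(\phi)=\infty$. So let $G$ be infinite, let $R_f(\phi)<\infty$, and take
$A\cong\Z^d$ from Lemma \ref{lem:abel}. It suffices to show that
$k\le R_f(\phi)$ whenever $x_1,\dots,x_k$ lie in distinct classes.

Since $A$ is abelian and admissible, the maps
$$
\delta_i:A\to A,\qquad \delta_i(a)=a\cdot x_i\,\phi(a)^{-1}x_i^{-1},
$$
are homomorphisms. The kernel $A\cap\St(x_i)$ of $\delta_i$ is finite by (P2) and
Lemma \ref{lem:stab}, so the image of $\delta_i$ has finite index in $A$. Choose
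$m\ge1$ such that $B=\{a^m:a\in A\}$ lies in all $k$ images. Then $B$ is infinite
and admissible. As $\delta_i(a)\,x_i=a\,x_i\,\phi(a)^{-1}$, we have
\begin{equation}\label{eq:coset}
Bx_i\subset\{x_i\}_\phi,\qquad i=1,\dots,k.
\end{equation}
If $x_iB$ and $x_jB$ are $\phi_B$-conjugate, then $\{x_j\}_\phi$ meets $Bx_i$,
and (\ref{eq:coset}) gives $i=j$. Thus $k\le R(\phi_B)$. Since $h(G/B)<h(G)$, the
inductive hypothesis yields
\[
k\le R(\phi_B)=R_f(\phi_B)\le R_f(\phi).\qedhere
\]
\end{proof}

\section{The Twisted Burnside-Frobenius Theorem}\label{sec:tbft}

Let $\rho_1,\dots,\rho_k$ be pairwise inequivalent irreducible representations of
a group $G$ on finite-dimensional complex spaces $V_1,\dots,V_k$. By the
Frobenius-Schur theorem \cite[\S 27]{CR} their matrix entries are linearly
independent functions on $G$. In other words, the linear map
\begin{equation}\label{eq:coef}
\bigoplus_{i=1}^k\End V_i\to\C^G,\qquad
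(T_i)\mapsto\Bigl(x\mapsto\sum_{i=1}^k\Tr\bigl(T_i\,\rho_i(x)\bigr)\Bigr),
\end{equation}
is injective. If $G$ is finite and the $\rho_i$ are all its irreducible
representations, the map is bijective, because $\sum(\dim V_i)^2=|G|$.

\begin{lem}\label{lem:rep}
For every endomorphism $\phi$ of any group $G$,
$$
R_f(\phi)\le S_f(\phi)\le R(\phi).
$$
\end{lem}

\begin{proof}
Substituting $gx\phi(g)^{-1}$ for $x$ in (\ref{eq:coef}) amounts to replacing
each $T_i$ by $\rho_i(\phi(g))^{-1}T_i\,\rho_i(g)$. By injectivity, the function
given by $(T_i)$ is constant on Reidemeister classes exactly when
$$
T_i\,\rho_i(g)=\rho_i(\phi(g))\,T_i\qquad\text{for all $g$ and $i$}.
$$
A nonzero solution $T_i$ is invertible, since its kernel is $\rho_i$-invariant.
So, by Schur's lemma, the solutions $T_i$ form a line if $\rho_i\circ\phi$ is
equivalent to $\rho_i$, and vanish otherwise. The space of all functions constant
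on Reidemeister classes has dimension $R(\phi)$. Hence $S_f(\phi)\le R(\phi)$,
with equality if $G$ is finite.

If $N$ is admissible of finite index, we get $R(\phi_N)=S_f(\phi_N)$. Pulling
representations back from $G/N$ to $G$ shows that $S_f(\phi_N)\le S_f(\phi)$.
\end{proof}

\begin{teo}[Twisted Burnside-Frobenius theorem]\label{teo:main}
Let $\phi$ be an endomorphism of an almost polycyclic group. If one of $R(\phi)$
and $S_f(\phi)$ is finite, then $R(\phi)=S_f(\phi)$.
\end{teo}

\begin{proof}
By Theorem \ref{teo:finq} the outer terms in Lemma \ref{lem:rep} are equal.
\end{proof}

A finitely generated group of polynomial growth has a nilpotent subgroup of
finite index by Gromov's theorem \cite{Gro}. It is therefore almost polycyclic,
and Theorem \ref{teo:main} applies to it.

\section{Twisted Conjugacy Separability and Extensions}\label{sec:sep}

The proof of the main theorem is complete. We now recover the conditional
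statements that accompany it in \cite{FT}. From here on $\phi$ is an
automorphism.

\begin{dfn}[\cite{FT}]
The group $G$ is \emph{$\phi$-conjugacy separable} if any two distinct classes of
$\phi$ stay distinct modulo some admissible subgroup of finite index. It has the
property RP$(\phi)$ if all classes of $\phi$ are unions of cosets of one
admissible subgroup of finite index. It is an RP \emph{group} if it has
RP$(\phi)$ for each automorphism with $R(\phi)<\infty$.
\end{dfn}

Evidently RP$(\phi)$ is equivalent to $R_f(\phi)=R(\phi)<\infty$. So Theorem
\ref{teo:finq} shows that almost polycyclic groups are RP groups.

\begin{teo}\label{teo:general}
The equality $R(\phi)=S_f(\phi)$ holds in $\N\cup\{\infty\}$ in each of the
following cases:
\begin{enumerate}
\item $G$ is an {\rm RP} group and $R(\phi)<\infty$;
\item $G$ is $\phi$-conjugacy separable;
\item $G\rtimes_\phi\Z$ is conjugacy separable.
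\end{enumerate}
\end{teo}

\begin{proof}
By Lemma \ref{lem:rep} we only need $R_f(\phi)=R(\phi)$. In case (1) this has
just been noted. In case (2), any $k$ distinct classes stay distinct modulo the
intersection of subgroups separating them in pairs, so $R_f(\phi)\ge k$.

Case (3) reduces to (2) as in \cite[Section 7]{FT}. Let $t$ generate $\Z$, with
$tgt^{-1}=\phi(g)$. Then
$$
g(xt)g^{-1}=gx\phi(g)^{-1}t,\qquad t(xt)t^{-1}=\phi(x)t,\qquad
\phi(x)=x^{-1}x\,\phi(x)\in\{x\}_\phi .
$$
Hence, if $x$ and $y$ are not $\phi$-conjugate, then $xt$ and $yt$ are not
conjugate. They remain non-conjugate modulo some normal subgroup $L$ of finite
index. The subgroup $L\cap G$ is admissible, and by the first identity it
separates the classes of $x$ and $y$.
\end{proof}

\begin{cor}[Congruences]
Let $G$ be an {\rm RP} group and let $R(\phi^n)<\infty$ for all $n\ge1$. Then
$\sum_{d\mid n}\mu(d)R(\phi^{n/d})\equiv0\pmod n$, where $\mu$ is the M\"obius
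function.
\end{cor}

\begin{proof}
The number $R(\phi^n)$ counts the fixed points of $\wh\phi^{\,n}$ on $\wh G_f$.
By M\"obius inversion the sum counts the points of least period $n$, and these
fall into orbits of length $n$.
\end{proof}

The extension theorem \cite[Theorem 3.10]{FT}, from which the polycyclic case is
first deduced there, now becomes a consequence of that case. It concerns finitely
generated quotients with finite conjugacy classes. Such a group has a center of
finite index, so it is almost polycyclic. We assume the kernel to be finitely
generated, as it is in the applications in \cite{FT}. Section \ref{sec:ex} shows
that this assumption cannot be dropped.

\begin{teo}\label{teo:ext}
Let $H$ be a finitely generated normal {\rm RP} subgroup of $G$ such that
$\phi(H)=H$ and $G/H$ is almost polycyclic. If $R(\phi)<\infty$, then $G$ has
{\rm RP}$(\phi)$.
\end{teo}

\begin{proof}
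Fix $x\in G$, and let $C\subset G$ be the preimage of the stabilizer of $xH$ in
$G/H$. By Lemma \ref{lem:stab}, $[C:H]<\infty$. The orbits of $C$ on $Hx$ are
intersections of $Hx$ with classes of $\phi$, so they are finite in number. Hence
$H$ also has finitely many orbits on $Hx$. These are the sets $\{h\}_\psi\,x$,
where $\psi$ is the automorphism $h\mapsto x\phi(h)x^{-1}$ of $H$. So
$R(\psi)<\infty$, and $\{e\}_\psi$ contains a subgroup $L_x$ of finite index in
$H$. Thus $L_x\,x\subset\{x\}_\phi$.

Let $x_1,\dots,x_k$ represent all classes of $\phi$. By Lemma \ref{lem:inv}, the
intersection of the $L_{x_i}$ contains a fully invariant subgroup $B$ of $H$ of
finite index. It is admissible in $G$ and satisfies (\ref{eq:coset}), so
$R(\phi_B)=k$. The group $G/B$ is almost polycyclic, because the centralizer of
the finite subgroup $H/B$ has finite index and is a central extension of a
subgroup of $G/H$ by a finite group. Theorem \ref{teo:finq} now gives
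$R(\phi)=R(\phi_B)=R_f(\phi_B)\le R_f(\phi)$.
\end{proof}

\section{A Counterexample}\label{sec:ex}

The arXiv text of \cite[Theorem 3.10]{FT} does not require $H$ to be finitely
generated. The following example shows that some such condition is needed; it
does not affect the main theorem of \cite{FT}. Infinitely generated
counterexamples to $R(\phi)=S_f(\phi)$ are already known \cite{Ttwo}. There is
also an erratum to \cite{FT}, which we have not seen and which may address this
point.

\begin{ex}
Let $\alpha=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Then
$1-\alpha$ is invertible over $\Z$, and every nonzero $\alpha$-orbit in $\Z^2$ is
infinite. Let $W$ be the additive group of all functions $\Z^2\to\Z/2$. The group
$\Z^2$ acts on $W$ by translations, and $\alpha$ acts by
$f\mapsto f\circ\alpha^{-1}$. Solving recursively along each orbit, we see that
$(1-\alpha)W=\{f: f(0)=0\}$.

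Start with the indicator function of $0$. Close up under sums, translations,
$\alpha^{\pm1}$, and the choice of one $(1-\alpha)$-preimage for each function
vanishing at $0$. This gives a countably infinite invariant subgroup
$H\subset W$ with $(1-\alpha)H=\{f\in H:f(0)=0\}$. Put $G=H\rtimes\Z^2$ and
$\phi(f,v)=(\alpha f,\alpha v)$. The subgroup $H$ consists of the torsion
elements of $G$, so it is characteristic. It is an RP group, since in an abelian
group the Reidemeister classes are the cosets of an admissible subgroup.

As $1-\alpha$ is bijective on $\Z^2$, each class of $\phi$ meets $H$ in exactly
one coset of $(1-\alpha)H$. Thus $R(\phi)=2$. Let $N$ be a normal subgroup of $G$
contained in $\{e\}_\phi$. All translates of any $f\in N\cap H$ vanish at $0$, so
$N\cap H$ is trivial and $N$ has infinite index. Therefore $G$ does not have
RP$(\phi)$.
\end{ex}

\begin{thebibliography}{99}

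\bibitem{CR}
C.~W. Curtis and I.~Reiner, \emph{Representation theory of finite groups and
associative algebras}, Interscience, New York, 1962.

\bibitem{FH}
A.~Fel'shtyn and R.~Hill, \emph{The Reidemeister zeta function with applications
to Nielsen theory and a connection with Reidemeister torsion}, $K$-Theory
\textbf{8} (1994), 367--393.

\bibitem{FT}
A.~Fel'shtyn and E.~Troitsky, \emph{Twisted Burnside-Frobenius theory for
discrete groups}, J. Reine Angew. Math. \textbf{613} (2007), 193--210. Statements
are numbered as in arXiv:math/0606179.

\bibitem{FTres}
A.~Fel'shtyn and E.~Troitsky, \emph{Twisted conjugacy classes in residually
finite groups}, arXiv:1204.3175.

\bibitem{FTend}
A.~Fel'shtyn and E.~Troitsky, \emph{Twisted Burnside-Frobenius theory for
endomorphisms of polycyclic groups}, arXiv:1704.09013.

\bibitem{For}
E.~Formanek, \emph{Conjugate separability in polycyclic groups}, J. Algebra
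\textbf{42} (1976), 1--10.

\bibitem{Gro}
M.~Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math.
IH\'ES \textbf{53} (1981), 53--73.

\bibitem{Jab}
E.~Jabara, \emph{Automorphisms with finite Reidemeister number in residually
finite groups}, J. Algebra \textbf{320} (2008), 3671--3679.

\bibitem{Rem}
V.~N. Remeslennikov, \emph{Conjugacy in polycyclic groups}, Algebra i Logika
\textbf{8} (1969), 712--725.

\bibitem{Rob}
D.~J.~S. Robinson, \emph{A course in the theory of groups}, 2nd ed., Graduate
Texts in Mathematics 80, Springer, New York, 1996.

\bibitem{Seg}
D.~Segal, \emph{Polycyclic groups}, Cambridge Tracts in Mathematics 82, Cambridge
University Press, 1983.

\bibitem{Sen}
P.~Senden, \emph{The product formula for Reidemeister numbers on nilpotent
groups}, arXiv:2502.16651.

\bibitem{Ter}
S.~Tertooy, \emph{Twisted conjugacy and separability}, arXiv:2305.01583.

\bibitem{Ttwo}
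E.~Troitsky, \emph{Two examples related to the twisted Burnside-Frobenius theory
for infinitely generated groups}, Fundam. Prikl. Mat. \textbf{21} (2016), no.~5,
219--227.

\bibitem{Trank}
E.~Troitsky, \emph{Twisted conjugacy in residually finite groups of finite
Pr\"ufer rank}, arXiv:2210.00591.

\end{thebibliography}

\end{document}
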